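\documentclass[a4paper, 12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\addtokomafont{subsection}{\normalsize}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\Expect}{\mathbb E}
\newcommand{\density}{\mathrm D}
\newcommand{\capacity}{\mathrm{cap}}

\title{A Cube-Root Law for Online Windows Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online windows scheduling, pages arrive one by one, and each page $i$ must immediately be given a channel, and slots on that channel, so that it is broadcast at least once in every $a_i$ slots. At least $H = \lceil \sum_i 1/a_i \rceil$ channels are needed. Bar-Noy, Ladner and Tamir showed in 2007 that the number of extra channels required online lies between $\Omega(\log H)$ and $O(\sqrt H)$. We prove that it is $H^{1/3}$ up to logarithmic factors, for deterministic and randomized algorithms alike. Our algorithm is built on the fractional periods that Kawamura introduced to prove the density threshold conjecture for pinwheel scheduling. We also treat online bin packing of unit fractions, for which the same gap was open, and show that there $H^{o(1)}$ extra bins suffice.
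\end{abstract}

\section{Introduction}

A server that broadcasts data, such as traffic reports or segments of a video, has to repeat each page often enough that no listener waits too long. It may also have to commit to a timetable before it knows what else it will be asked to carry. In the \emph{windows scheduling} (WS) problem \cite{BL03}, an instance is a sequence $A = (a_1, \dots, a_n)$ of positive integers, where $a_i$ is the \emph{window} of page~$i$. We must give each page $i$ a channel and a set $S_i \subseteq \Zset$ of time slots, so that pages on the same channel have disjoint sets and
\begin{quote}
every interval of $a_i$ consecutive slots contains an element of $S_i$.
\end{quote}
The goal is to use few channels. Throughout the paper a page stays on one channel; this is known as WS \emph{without migration} \cite{BLT07}. An \emph{online} algorithm must fix the channel and the set $S_i$ of each page before seeing the next one, and is told nothing about the sequence in advance.

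Page $i$ occupies at least a fraction $1/a_i$ of its channel. Hence the number of channels is at least $H = \lceil \density(A) \rceil$, where
\[
  \density(A) = \sum_{i=1}^n \frac{1}{a_i}
\]
is the \emph{density}. This bound is not always attained: $(2, 3, 6)$ has density $1$ but needs two channels. When the whole instance is known, $H + O(\log H)$ channels suffice \cite{BL03}. Bar-Noy, Ladner and Tamir \cite{BLT07} gave an online algorithm that uses $H + O(\sqrt H)$ channels, showed that $H + \Omega(\log H)$ can be forced, and left the gap open. To our knowledge neither bound has been improved since. We show that the right exponent is $\frac 1 3$.

\begin{theorem}
\label{theorem: upper}
There is a deterministic online algorithm for WS that uses at most $H + O(H^{1/3} \log^{2/3} H)$ channels.
\end{theorem}

\begin{theorem}
\label{theorem: lower}
There is a constant $c > 0$ such that, for every sufficiently large integer $H$ and every (possibly randomized) online algorithm for WS, some instance $A$ with $\lceil \density(A) \rceil = H$ makes the algorithm use at least $H + c H^{1/3} / \log^{2/3} H$ channels in expectation. This holds even if the algorithm may rearrange the slots within each channel after every arrival.
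\end{theorem}

Because of the offline bound above, the same estimates describe the loss of the best online algorithm against the offline optimum.

The idea behind Theorem~\ref{theorem: upper} comes from Kawamura's proof \cite{Kaw26} that density at most $\frac 5 6$ guarantees a schedule on one channel. That proof lets periods be fractional, so that several tasks can be folded into a single more frequent one. We fold a batch of $x$ pages of window $a$ into one task of period $a/x$. With suitable batch sizes, many different windows lead to almost the same fractional period, and these windows can then share a channel with very little loss.

\subsection*{Further Results}

The algorithm of \cite{BLT07} makes every $S_i$ an arithmetic progression, whereas fractional periods produce slightly uneven gaps. The unevenness is necessary for getting substantially below the square root:

\begin{theorem}
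\label{theorem: progressions}
For algorithms that make every $S_i$ an arithmetic progression, Theorem~\ref{theorem: lower} holds with the bound $H + c \sqrt{H / \log H}$.
\end{theorem}

If we forget about slots and ask only that the pages on each channel have density at most $1$, we obtain \emph{unit fractions bin packing} (UFBP): items of sizes $1/a_i$ are to be packed into bins of size $1$. The known online bounds for UFBP are the same as those for WS, namely $H + O(\sqrt H)$ and $H + \Omega(\log H)$, and in fact the lower bound for WS was inherited from UFBP \cite{BLT07}. It was thus not known whether the two online problems differ. They do, because the exponent for UFBP is $0$:

\begin{theorem}
\label{theorem: packing}
There is a deterministic online algorithm for UFBP that uses at most $H + H^{O(1/\log \log H)}$ bins.
\end{theorem}

Our concern is the cost of not knowing the future, and we make no claims about running time.

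\subsection*{Related Work}

WS on a single channel is the \emph{pinwheel scheduling} problem \cite{HMRTV89}. Deciding whether one channel suffices has recently been shown to be NP-hard \cite{KM26} and then PSPACE-complete \cite{FKMPPPT26}. Holte, Rosier, Tulchinsky and Varvel \cite{HRTV92} proved that one channel suffices for every instance with two distinct windows and density at most $1$. Kawamura \cite{Kaw26} reproved this with fractional periods and complementary Beatty sequences, and our channels are laid out according to his proof. His folding operation is a variant of one used by G\k{a}sieniec, Smith and Wild \cite{GSW22}. Fractional periods have since been used in an approximation scheme \cite{KM26} and studied in their own right \cite{FGOW26}.

There are also online models in which pages or items depart \cite{CW04, CLW08}, or in which pages may be moved to other channels at a cost \cite{FLMT14}. In our model, as in \cite{BLT07}, they stay for ever where they are put.

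\subsection*{Organization of the paper}

Section~\ref{section: fractional} recalls the facts about fractional periods that we need and adapts folding to the online setting. Section~\ref{section: main} proves Theorem~\ref{theorem: upper}. Section~\ref{section: lower} proves Theorems \ref{theorem: lower} and~\ref{theorem: progressions}, and Section~\ref{section: packing} proves Theorem~\ref{theorem: packing}. Logarithms are to base $2$.

\section{Fractional Periods and Online Folding}
\label{section: fractional}

A \emph{track} is a set $S$ of slots on one channel. Its \emph{capacity} for a window $a$ is
\[
  \capacity(S, a) = \min_{t \in \Zset} \, \lvert S \cap [t, t + a) \rvert .
\]
We call $S$ a \emph{seat} for $a$ if $\capacity(S, a) \geq 1$. Thus an algorithm has to give each page a seat for its window, disjoint from all the other seats on that channel. In this notation, $S$ serves a task of real period $\beta$ in the sense of \cite{Kaw26} if $\capacity(S, a) \geq \lfloor a / \beta \rfloor$ for all $a$. What makes this notion useful online is that it concerns all windows at once, so a track can be set aside before we know which pages will use it.

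Let $S$ be unbounded in both directions, with elements $\dots < s_{-1} < s_0 < s_1 < \cdots$. To \emph{split $S$ into $q$ tracks} is to partition the elements $s_j$ according to $j \bmod q$. The following facts underlie the splitting property and the two-period theorem in \cite{Kaw26}.

\begin{lemma}
\label{lemma: basic}
\leavevmode
\begin{enumerate}
\item
If $S$ is split into $q$ tracks, then an interval containing $n$ elements of $S$ contains $\lfloor n/q \rfloor$ or $\lceil n/q \rceil$ elements of each track. In particular, if $\capacity(S, a) \geq q$, then all $q$ tracks are seats for $a$.
\item
For each $\sigma \in (0, 1)$ there is a set $B_\sigma \subseteq \Zset$ such that, for every positive integer $a$, each interval of $a$ slots contains $\lfloor a \sigma \rfloor$ or $\lceil a \sigma \rceil$ elements of $B_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because the elements of $S$ in an interval have consecutive indices. For the second, let $B_\sigma = \{\, t : \lfloor (t + 1) \sigma \rfloor > \lfloor t \sigma \rfloor \,\}$. Then $[t, t + a)$ contains exactly $\lfloor (t + a) \sigma \rfloor - \lfloor t \sigma \rfloor$ of its elements.
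\end{proof}

So $B_\sigma$ and its complement serve tasks of periods $1/\sigma$ and $1/(1 - \sigma)$.

Next we remove the large windows. Folding in \cite{Kaw26} repeatedly merges the least frequent tasks, which requires knowing the whole instance. Online, we instead request the merged task first and divide its seat as pages arrive. The halving scheme that does this is of the kind used in \cite{BL03, BLT07}.

\begin{lemma}
\label{lemma: folding}
Let $\theta$ be a positive integer. Any instance $A$ can be turned online into an instance $A'$ with all windows less than $2\theta$ and
\[
  \density(A') \leq (1 + 1/\theta) \, \density(A) + 1,
\]
in such a way that scheduling $A'$ online also schedules $A$ online, on the same channels.
\end{lemma}

\begin{proof}
Pages with window less than $2\theta$ are passed on unchanged. A window $a \geq 2\theta$ is rounded down to $2^j b$, where $j \geq 1$ is such that $b = \lfloor a / 2^j \rfloor$ lies in $[\theta, 2\theta)$. This multiplies its density by at most $1 + 1/\theta$.

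For each such $b$ and each $i \geq 1$ we keep at most one spare seat for $2^i b$. To serve a page with rounded window $2^j b$, take the spare seat for $2^i b$ with the largest $i \leq j$. If there is none, append a page of window $b$ to $A'$, take the seat that it receives, and put $i = 0$. By Lemma~\ref{lemma: basic}, a seat for any window $w$ splits into two seats for $2w$. Halving $j - i$ times thus yields a seat for our page and one spare seat for each of $2^{i+1} b, \dots, 2^j b$. By the choice of $i$, these windows had no spare seat before.

Give a seat for $w$ the value $1/w$. Halving preserves the total value, so $\density(A')$ is the rounded density of $A$ plus the value of the spare seats. The latter is at most $\sum_{b = \theta}^{2\theta - 1} 1/b \leq 1$.
\end{proof}

Finally, the usual doubling argument lets us assume that a bound on the density is known. It applies to both WS and UFBP.

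\begin{lemma}
\label{lemma: doubling}
Suppose that for each $T \in \{2, 4, 8, \dots\}$ some online algorithm uses at most $\density(A) + f(T)$ channels (or bins) whenever $\density(A) \leq T$, where $f(T) \geq 0$. Then a single online algorithm uses at most $\density(A) + \sum_{T \leq 2H} f(T)$ on every instance, the sum being over these values of $T$.
\end{lemma}

\begin{proof}
Run the algorithms on separate channels, sending a page to the algorithm for $T$ if the pages before it have total density in $[T/2 - 1, T - 1)$. That algorithm receives density at most $T/2 + 1 \leq T$, and receives nothing unless $T \leq 2H$.
\end{proof}

\section{Proof of the Main Theorem}
\label{section: main}

Theorem~\ref{theorem: upper} reduces to the following trade-off.

\begin{lemma}
\label{lemma: tradeoff}
Let $k \geq 8$ be a power of two. There is an online algorithm that schedules any instance $A$ with windows less than $2k^2$ on at most $(1 + 11/k^2) \, \density(A) + 10 k \log k$ channels.
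\end{lemma}

Indeed, by Lemma~\ref{lemma: folding} with $\theta = k^2$, we can then schedule any instance $A$ of density at most $T$ on $\density(A) + O(T/k^2 + k \log k)$ channels. For $k = \Theta((T / \log T)^{1/3})$ the error term is $O(T^{1/3} \log^{2/3} T)$, and Lemma~\ref{lemma: doubling} gives Theorem~\ref{theorem: upper}.

It remains to prove Lemma~\ref{lemma: tradeoff}. Each window $a < 2k$ gets channels of its own, which are split into $a$ seats and filled one after another. These channels number at most the density of their pages plus $2k$. The other windows are too numerous to have a partly filled channel each, so they will have to share.

\subsection*{Classes and Lanes}

Each window $a \in [2k, 2k^2)$ lies in $[kq, 2kq)$ for exactly one $q \in \{2, 4, \dots, k\}$. Define integers $x_a$, $y_a$ and a number $\sigma_a$ by
\[
  a = q x_a + y_a, \qquad q \leq y_a < 2q, \qquad \sigma_a = \frac{y_a}{a} .
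\]
Then $0 < x_a < 2k$ and $1/(2k) < \sigma_a < 2/k$. A batch of $x_a$ pages of window $a$ folds into a task of fractional period $a / x_a = q / (1 - \sigma_a)$, and we group the windows by this period. Precisely, two windows are in the same \emph{class} if they have the same $q$ and the same value of $\lfloor 2k^2 \sigma_a \rfloor$. There are at most $3k$ classes for each $q$, and any $a$ and $b$ in the same class satisfy
\begin{equation}
\label{equation: close}
  \lvert \sigma_a - \sigma_b \rvert < \frac{1}{2k^2} < \frac 1 a .
\end{equation}
Different classes use different channels, so from now on we fix one class.

Each channel has an \emph{owner} $b$, a window of the class chosen when the channel is opened. The track $B_{\sigma_b}$ is called the \emph{reserve} of the channel, and its complement is split into $q$ tracks called \emph{lanes}. The reserve has exactly $y_b$ slots in every interval of length $b$, so it can seat $y_b$ pages of window $b$. Each lane is meant to seat a batch of $x_a$ pages, for a window $a$ to be decided later.

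For a small example of such a layout (outside our range of parameters), let the reserve be every thirteenth slot, and split the rest into two lanes of period $\frac{13}{6}$. Each lane seats either six pages of window $13$ or five of window $11$. With one lane of each kind and one more page of window $13$ in the reserve, the channel has density $\frac{142}{143}$.

The lanes may be slightly too sparse for a window $a$ with $\sigma_a < \sigma_b$. The next lemma shows that this can be corrected at the expense of a few seats in the reserve, without touching the lanes that have already been given away.

\begin{lemma}
\label{lemma: lanes}
Consider a channel with owner $b$.
\begin{enumerate}
\item
Every lane has capacity at least $x_a$ for each window $a$ of the class with $\sigma_a \geq \sigma_b$.
\item
Any $f \geq 1$ of the lanes, together with the reserve, can be repartitioned into $f$ new lanes and a new reserve, so that every new lane has capacity at least $x_a$ for \emph{all} windows $a$ of the class, and the new reserve has capacity at least $y_b - 4$ for $b$.
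\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a window of the class and $I$ an interval of $a$ slots. If $\sigma_a \geq \sigma_b$, then $I$ contains at most $\lceil a \sigma_b \rceil \leq y_a$ slots of the reserve. It therefore contains at least $q x_a$ slots of the complement, and at least $x_a$ of each lane. This proves the first part.

For arbitrary $a$ in the class, \eqref{equation: close} gives $\lceil a \sigma_b \rceil \leq y_a + 1$, so $I$ contains $q x_a - 1$ consecutive elements of the complement. Of these, one lane has $x_a - 1$ and every other lane has $x_a$. The given $f$ lanes thus have at least $f x_a - 1$ slots in $I$ altogether.

Split the reserve into $q/2$ tracks, and let $E$ be one of them. Since $a \sigma_b > kq / (2k) = q/2$, the interval $I$ contains at least $q/2$ slots of the reserve, and hence a slot of $E$. So the union of $E$ and the $f$ lanes has capacity at least $f x_a$ for every $a$ in the class. We split this union into the $f$ new lanes. The new reserve is the old one minus $E$. In any interval of $b$ slots it has lost at most $\lceil y_b / (q/2) \rceil \leq 4$ of its $y_b$ elements.
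\end{proof}

To \emph{repair} a channel is to apply the second part of the lemma to all its unused lanes.

\subsection*{The Algorithm}

A repair wastes only about $1/b$ of a channel, but even this is too much if it happens to every channel. We could avoid repairs by always making the window with the smallest $\sigma_b$ the owner, but then reserves would pile up for pages that may never come. Our rule is a compromise between these two dangers.

Each window of the class has a \emph{stock} of vacant seats, initially empty, and the class has at most one \emph{current} channel. An arriving page takes a seat from the stock of its window $a$. If that stock is empty, we first \emph{refill} it as follows.
\begin{enumerate}
\item
\label{step: open}
If there is no current channel, open one. Its owner is a window $b$ with the smallest $\sigma_b$ among the windows of the class that have fewer than $3k$ seats in stock. (There is such a window, namely $a$.)
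\item
\label{step: repair}
Let $b$ be the owner of the current channel. If $\sigma_a < \sigma_b$ and the channel has not been repaired, repair it.
\item
\label{step: lane}
Split one unused lane into $x_a$ seats and put them in the stock of $a$.
\item
\label{step: close}
If this was the last unused lane, split the reserve into $y_b$ seats, or $\max \{y_b - 4, 0\}$ seats if the channel has been repaired, and put them in the stock of $b$. The channel is now \emph{closed} and ceases to be current.
\end{enumerate}
By Lemmas \ref{lemma: basic} and~\ref{lemma: lanes}, these tracks are indeed seats for their windows. They are disjoint, and a repair changes only slots that have not yet been made into seats. So this is a valid online algorithm.

\begin{lemma}
\label{lemma: stocks}
At all times, each stock has fewer than $5k$ seats, and the number of repairs in the class is at most $2q/k$ times its number of closed channels.
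\end{lemma}

\begin{proof}
After Step~\ref{step: lane}, the stock of $a$ has $x_a < 2k$ seats. Consider Step~\ref{step: close}. The stock of $b$ was below $3k$ when the channel was opened, and since then it can have grown only by Step~\ref{step: lane}, so it is still below $3k$. It now gains fewer than $2q \leq 2k$ seats. This proves the first claim.

Suppose that a refill for $a$ causes a repair. Then $\sigma_a < \sigma_b$, so by the choice of the owner, $a$ had at least $3k$ seats in stock when the channel was opened. There has been no other refill for $a$ since that moment, because it would have caused the repair earlier. That moment therefore lies in the time span from the start of the previous refill for $a$ (or of the whole run, if there was none) to the start of the present refill.

The stock of $a$ was empty at the start of this span, and during the span it received fewer than $2k$ seats from a lane. So it received more than $k$ seats from reserves, and these came from more than $k/(2q)$ closed channels. Charge the repair to those channels. A reserve is handed over once, to one window, and the spans belonging to the same window do not overlap. Hence no channel is charged twice, and the second claim follows.
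\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: tradeoff}]
As before, give a seat for $a$ the value $1/a$. In a closed channel with owner $b$, a lane used for window $a$ has produced seats of total value
\[
  \frac{x_a}{a} = \frac{1 - \sigma_a}{q} > \frac 1 q \Bigl( 1 - \sigma_b - \frac{1}{2k^2} \Bigr),
\]
by \eqref{equation: close}. The reserve has produced value $\sigma_b$, less at most $4/b \leq 4/(kq)$ if the channel was repaired. If the class has $C$ closed channels, then by Lemma~\ref{lemma: stocks} their seats have total value at least
\[
  C \Bigl( 1 - \frac{1}{2k^2} \Bigr) - \frac{2q}{k} \, C \cdot \frac{4}{kq} \geq C \Bigl( 1 - \frac{9}{k^2} \Bigr).
\]

Now sum over the classes with a given $q$, and let $D_q$ be the density of their pages. Every seat is either occupied or in stock. The stocks of the $kq$ windows concerned have total value at most $kq \cdot 5k / (kq) = 5k$. Since each class has at most one channel that is not closed, and $k \geq 8$, these classes use at most
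\[
  \frac{D_q + 5k}{1 - 9/k^2} + 3k \leq \Bigl( 1 + \frac{11}{k^2} \Bigr) D_q + 9k
\]
channels. Adding up the $\log k$ values of $q$ and the windows below $2k$ gives the lemma, because $9 k \log k + 2k \leq 10 k \log k$.
\end{proof}

\section{Lower Bounds}
\label{section: lower}

Two arithmetic progressions with coprime differences must intersect, a fact familiar from hardness proofs for periodic scheduling \cite{BBNS02, KM26}. We need to know how much it costs to avoid the intersections. Define the \emph{waste} of a channel as $1$ minus the density of its pages.

\begin{lemma}
\label{lemma: waste}
Let $N \geq 2$. Suppose that the pages scheduled on a channel include $\nu$ disjoint pairs, where the windows in each pair are two different primes not exceeding $2N$. Then the waste of the channel is at least $\nu / (10 N^3)$. If all the sets $S_i$ are arithmetic progressions, it is at least $\nu / (4 N^2)$.
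\end{lemma}

\begin{proof}
An instance that has a schedule on one channel has a periodic one \cite[Theorem 2.1]{HMRTV89}, so for the first claim we may assume that the schedule repeats every $P$ slots. A \emph{gap} of page $i$ is an interval $[u, v)$ between consecutive elements of $S_i$, and it is \emph{short} if $v - u < a_i$. Let page $i$ have $n_i$ gaps per repetition, of which $s_i$ are short. Then $P \leq n_i a_i - s_i$. Together with $\sum_i n_i \leq P$, this gives
\begin{equation}
\label{equation: short gaps}
  1 - \sum_i \frac{1}{a_i} \geq \frac 1 P \sum_i \frac{s_i}{a_i},
\end{equation}
where the sums are over the pages on the channel.

Let $\{i, j\}$ be one of the pairs, and let $I$ be any interval of $a_i a_j$ slots. If $I$ met no short gap of $i$ or $j$, then within $I$ the sets $S_i$ and $S_j$ would be full residue classes modulo $a_i$ and $a_j$, and would intersect by the Chinese remainder theorem. So every such interval meets a short gap of $i$ or $j$. One gap meets at most $a_i a_j + 2N \leq 5N^2$ of these intervals, whence $s_i + s_j \geq P / (5N^2)$. Each pair thus contributes at least $1/(10N^3)$ to the right side of \eqref{equation: short gaps}.

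If the sets are arithmetic progressions, then in each pair some page $i$ has difference at most $a_i - 1$, again by the Chinese remainder theorem. The fraction of the slots that it occupies exceeds $1/a_i$ by at least $1/a_i^2 \geq 1/(4N^2)$.
\end{proof}

We present many prime windows in rotation. A channel that fills up quickly then has to mix them, and a channel that does not stays half empty for a long time.

\begin{proof}[Proof of Theorems \ref{theorem: lower} and~\ref{theorem: progressions}]
Let $N$ be a large multiple of $4$, and let $K$ be the number of primes in $(N, 2N]$. By the prime number theorem, $K = \Theta(N / \log N)$. Put
\[
  (\varepsilon, R) =
  \begin{cases}
    \bigl( 1/(40N^2),\ 5N^3 \bigr) & \text{for Theorem~\ref{theorem: lower}}, \\
    \bigl( 1/(16N),\ 2N^2 \bigr) & \text{for Theorem~\ref{theorem: progressions}},
  \end{cases}
\]
so that $\varepsilon R = N/8$ in both cases. Give the algorithm $2R$ rounds of pages, each round consisting of one page for each of the $K$ primes. A round has density between $K/(2N)$ and $K/N$. Let $W_t$ be the total waste of the channels in use after round $t$, which equals their number minus the density received so far.

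Fix the random choices of the algorithm. Consider a channel that receives its first page in round $s \leq R$. We claim that it contributes at least $N/8$ to $W_1 + \dots + W_{2R}$.
\begin{itemize}
\item
Suppose that it has fewer than $N/2$ pages after round $s + N/4 - 1$. Then its waste exceeds $\frac 1 2$ after each of the $N/4$ rounds starting with round $s$.
\item
Otherwise, its first $N/2$ pages arrive within $N/4$ rounds, so no window occurs more than $N/4$ times among them. Sort them by window and pair the $j$th with the $(j + N/4)$th. This gives $N/4$ pairs as in Lemma~\ref{lemma: waste}, so the final waste of the channel is at least $\varepsilon$. Since its waste never increases, it contributes at least $\varepsilon$ after each of the last $R$ rounds.
\end{itemize}
At least $RK/(2N)$ channels are in use after round $R$, so $W_1 + \dots + W_{2R} \geq RK/16$. Taking expectations, we find a fixed $t$ with $\Expect W_t \geq K/32$.

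Our instance consists of the first $t$ rounds, and has density at most $2RK/N$. Given $H$, choose $N$ as large as possible subject to $2RK/N \leq H$, and append pages of window $1$ until the density rounds up to exactly $H$. Each of these needs a new channel and leaves the total waste unchanged. So the expected number of channels is at least $H + K/32 - 1$.

In the first case $H = \Theta(N^3 / \log N)$, and thus $K = \Theta(H^{1/3} / \log^{2/3} H)$. In the second, $H = \Theta(N^2 / \log N)$ and $K = \Theta(\sqrt{H / \log H})$. The argument used only that pages keep their channels and that each channel has a schedule, so rearranging slots does not help.
\end{proof}

\section{Online Algorithm for UFBP}
\label{section: packing}

In UFBP there are no collisions to avoid, and a variety of sizes becomes an advantage: it lets us fill a bin almost exactly. As in Section~\ref{section: main}, we shall reserve space for items that have not yet arrived, while making sure that the reservations do not pile up. We continue to call $a$ the window of an item of size $1/a$.

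By Lemma~\ref{lemma: doubling}, we may assume that the density is at most a known power of two $T \geq 2$. Items with window at least $T$ go into separate bins, a new bin being started whenever an item does not fit in the last one. All but one of these bins have free space less than $1/T$. The remaining windows fall into $\log T$ ranges $[N, 2N)$, where $N < T$ is a power of two. Each range gets its own bins, and we now fix one range.

Let $d$ be the largest number of divisors of a positive integer not exceeding $5T^3$, and put
\[
  m = \log (8T^2), \qquad G = 65 m d .
\]
By Wigert's bound on the divisor function \cite[Theorem 317]{HW08}, both $d$ and $G$ are at most $T^{O(1/\log \log T)}$.

\subsection*{Filling a Bin Almost Exactly}

The following lemma is proved by Fourier analysis. Relating large Fourier coefficients to short intervals that contain multiples of many denominators is a known technique for unit fractions; see Croot \cite{Cro03}.

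\begin{lemma}
\label{lemma: filling}
Let $U$ be a nonempty set of windows in $[N, 2N)$, and let $G / \lvert U \rvert \leq r \leq 1$. Then there is a multiset of items with at most $m + 1$ distinct windows, all in $U$, whose total size lies in $[r - 1/T, r]$.
\end{lemma}

\begin{proof}
Write $u = \lvert U \rvert$, so that $8d \leq G \leq u \leq N$, and let $z = \lceil 64 d N / u \rceil$. Write $e(t) = \exp(2 \pi \mathrm i t)$, and let $\lVert t \rVert$ be the distance from $t$ to the nearest integer. Consider the random variable $X = j/a$, where $a \in U$ and $j \in \{0, \dots, z - 1\}$ are uniform and independent. We claim that
\begin{equation}
\label{equation: fourier}
  \lvert \Expect \, e(\xi X) \rvert \leq \tfrac 1 2
  \qquad \text{for every integer $\xi \in [N, 4T^3]$.}
\end{equation}
If $\lVert \xi / a \rVert < 2/z$, then $a$ divides an integer at distance less than $4N/z$ from $\xi$. There are at most $8N/z + 1$ such integers, and they lie in $[1, 5T^3]$ because $4N/z < N < T$. So this happens for at most $(8N/z + 1) d \leq u/8 + d \leq u/4$ windows $a$. For every other $a \in U$, summing a geometric series gives
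\[
  \biggl\lvert \frac 1 z \sum_{j=0}^{z-1} e(\xi j / a) \biggr\rvert \leq \frac{1}{2 z \lVert \xi / a \rVert} \leq \frac 1 4 .
\]
This proves \eqref{equation: fourier}.

Let $Y$ be the sum of $m$ independent copies of $X$. Then $Y \leq mz/N \leq 65 m d / u \leq r$. Fix $a_0 \in U$ and put $Z = a_0 (r - Y) - 1/(2T)$. With $J = 4T^2$, consider the Fej\'er kernel
\[
  F(t) = \sum_{\lvert h \rvert < J} \Bigl( 1 - \frac{\lvert h \rvert}{J} \Bigr) e(ht)
  = \frac 1 J \Bigl( \frac{\sin \pi J t}{\sin \pi t} \Bigr)^2
  \leq \frac{1}{4 J \lVert t \rVert^2} .
\]
For $0 < \lvert h \rvert < J$, applying \eqref{equation: fourier} to $\xi = \lvert h \rvert a_0$ gives $\lvert \Expect \, e(hZ) \rvert \leq 2^{-m} = 1/(2J)$. The coefficients of these terms add up to $J - 1$, so $\Expect F(Z) > \frac 1 2$. On the other hand, $F(t) \leq \frac 1 4$ whenever $\lVert t \rVert \geq 1/(2T)$. Hence some outcome has $\lVert Z \rVert < 1/(2T)$, which means that the fractional part of $a_0 (r - Y)$ is less than $1/T$. Take the items that make up this value of $Y$, and add $\lfloor a_0 (r - Y) \rfloor$ items of window $a_0$.
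\end{proof}

\subsection*{Plans and Phases}

A \emph{plan} for a bin is a multiset of items, with at most $m + 1$ distinct windows, that would fill the bin to within $1/T$. Whenever an arriving item has a window that occurs in some plan, it goes into the bin of one such plan and is deleted from that plan. A bin whose plan is empty is \emph{finished}, and its plan is discarded. An item whose window occurs in no plan is \emph{unexpected}, and it remains to say what is done with those.

Lemma~\ref{lemma: filling} says that the more windows we can choose from, the less space a plan needs. We therefore organize the run into nested phases according to the number of distinct windows seen, somewhat as in marking algorithms for paging \cite{FKLMSY91}. Put
\[
  L = \bigl\lceil \sqrt{\log T} \, \bigr\rceil, \qquad r_i = 2^{-iL}, \qquad n_i = 2G / r_i \qquad (i = 0, \dots, L).
\]
Each plan has a \emph{level}, and each phase has a growing set of \emph{marked} windows.
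\begin{itemize}
\item
In a \emph{$0$-phase}, each unexpected item goes into a new bin. Its window $a$ is marked, and the bin gets a plan of level $0$ consisting of $a - 1$ further items of window $a$. The phase ends when $n_0$ distinct windows have been marked in it.
\item
For $i \geq 1$, an \emph{$i$-phase} repeatedly runs an $(i-1)$-phase followed by its \emph{cleanup}, defined below. Its marked windows are those marked in any of these $(i-1)$-phases. It ends after the first such cleanup at which it has at least $n_i$ marked windows.
\end{itemize}
The whole run is one $L$-phase, which never ends because $n_L > T > N$. By induction, an $i$-phase never has more than $2 n_i$ marked windows, since $n_i + 2 n_{i-1} \leq 2 n_i$.

The cleanup of an $i$-phase with marked set $U$ goes through the bins that have plans of level $i$, one at a time.
\begin{itemize}
\item
If the free space in the bin is less than $2 r_i$, we keep its plan and raise the level to $i + 1$.
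\item
Otherwise we cancel its plan, and put the next unexpected items into this bin, without marking their windows, until its free space is less than $2 r_i$. We then take the $\lceil \lvert U \rvert / 2 \rceil$ windows of $U$ that occur in the fewest plans of level $i + 1$, and apply Lemma~\ref{lemma: filling} to them to obtain a new plan, of level $i + 1$.
\end{itemize}
In the second case, $n_i \leq \lvert U \rvert \leq N$ implies that each item has size at most $1/N \leq r_i$. So the items fit, and they leave free space at least $r_i \geq G / \lceil \lvert U \rvert / 2 \rceil$, as Lemma~\ref{lemma: filling} requires.

Plans of level $i$ are thus created only during an $i$-phase, involve only windows marked in that phase, and are all gone by the end of its cleanup.

\begin{lemma}
\label{lemma: plans}
At all times, each window occurs in at most $Q_i = (2m + 4)^i$ plans of level $i$.
\end{lemma}

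\begin{proof}
A plan of level $0$ is created only for a window that occurs in no plan, so the claim holds for $i = 0$. Assume it for $i$. Plans of level $i + 1$ arise only in the cleanup of an $i$-phase, and involve only its marked set $U$, so it suffices to follow the windows of $U$ through one such cleanup.

Each window of $U$ was unexpected at some moment of the phase, and no plan of level $i + 1$ was created during the phase. So when the cleanup begins, these windows occur in no plan of level $i + 1$. The cleanup treats at most $\lvert U \rvert Q_i$ bins, and each resulting plan involves at most $m + 1$ windows. Throughout the cleanup, therefore, a window of $U$ occurs on average in at most $(m + 1) Q_i$ plans of level $i + 1$. A window that is passed to Lemma~\ref{lemma: filling} belongs to the less used half, so it occurs in at most $2 (m + 1) Q_i + 1$ such plans once the new plan is made. Apart from this, its count grows only when the level of a plan is raised, which happens at most $Q_i$ times. The count thus stays at most $(2m + 4) Q_i$.
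\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: packing}]
We bound the free space in the unfinished bins of one range. At most one of them has no plan, and at most $n_0 = 2G$ have plans of level $0$. For $i \geq 1$, Lemma~\ref{lemma: plans} shows that at most $2 n_i Q_i$ have plans of level $i$, and each of these has free space less than $2 r_{i-1}$. The total is at most
\[
  1 + 2G + \sum_{i=1}^{L} 4 n_i r_{i-1} Q_i
  = 1 + 2G + 8 G \, 2^L \sum_{i=1}^{L} (2m + 4)^i
  \leq T^{O(1 / \log \log T)} .
\]
Now take all the ranges together with the windows of at least $T$, and let $M$ be the number of bins in use. Their total free space $M - \density(A)$ is at most $M/T + E$, where $E = T^{O(1 / \log \log T)}$. As $\density(A) \leq T$ and $T \geq 2$, it follows that
\[
  M \leq (1 + 2/T) (\density(A) + E) \leq \density(A) + 2E + 2 .
\]
Lemma~\ref{lemma: doubling} completes the proof.
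\end{proof}

\section{Conclusion}

The two online problems of \cite{BLT07} have different exponents: $\frac 1 3$ for WS and $0$ for UFBP. The difference comes from Lemma~\ref{lemma: waste}, by which a thorough mixture of prime windows of order $N$ wastes at least about $1/N^2$ of a channel. Arithmetic progressions waste at least about $1/N$, and fractional periods are what closes the distance between the two.

Some finer questions remain. Theorems \ref{theorem: upper} and~\ref{theorem: lower} differ by a factor of order $\log^{4/3} H$. If successive broadcasts of a page may use different channels, then Theorem~\ref{theorem: upper} still applies but our lower bound does not, and we do not know the exponent in that model. For UFBP, the bound in Theorem~\ref{theorem: packing} is dominated by the divisor function. Yet windows with a small common multiple ought to be easy to pack together, which suggests that the truth is closer to the logarithmic lower bound:

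\begin{conjecture}
There is an online algorithm for UFBP that uses at most $H + (\log H)^{O(1)}$ bins.
\end{conjecture}

\end{document}
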